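# A short proof of convergence to equilibrium for Klein–Gordon fields coupled to a particle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dudnikova's theorem states that a harmonic particle coupled to wave or Klein–Gordon fields in $\mathbb R^3$, started from mixing random data, converges in law to a Gaussian equilibrium. We give a short self-contained proof that treats all masses at once. It includes the central limit theorem for the free field, which earlier proofs quote. We also show that the printed hypotheses omit a Lindeberg-type assumption, automatic for translation-invariant initial laws, without which the statement is false.

## 1. The theorem

### 1.1 Setting

For $m_1,\dots,m_d\ge0$ and $\omega>0$, consider the system
$$
\ddot\varphi_n=(\Delta-m_n^2)\varphi_n-q\cdot\nabla\rho_n,\qquad
\ddot q=-\omega^2q-\sum_{n=1}^d\int\varphi_n\nabla\rho_n\,dx,\qquad x,q\in\mathbb R^3. \tag{1}
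$$
Write $\phi=(\varphi,\pi)=(\varphi,\dot\varphi)$, $p=\dot q$ and $Y=(\phi,q,p)$. Let $\mathcal E^s=H^{1+s}_{\rm loc}\oplus H^s_{\rm loc}\oplus\mathbb R^6$. The phase space $\mathcal E=\mathcal E^0$ has the seminorms
$$
|\phi|_R^2=\int_{|x|<R}(|\varphi|^2+|\nabla\varphi|^2+|\pi|^2)\,dx,\qquad |Y|_R^2=|\phi|_R^2+|q|^2+|p|^2 .
$$
Let $U(t)$ be the flow of (1), let $Y_0=(\phi^0,q^0,p^0)$ be a random element of $\mathcal E$, and let $\mu_t$ be the law of $Y(t)=U(t)Y_0$.

Put $\mathcal D_0=C_0^\infty(\mathbb R^3;\mathbb R^{2d})$ and $\mathcal D=\mathcal D_0\oplus\mathbb R^6$. For $Z=(\psi,u,v)\in\mathcal D$, set
$$
\langle Y,Z\rangle=\langle\phi,\psi\rangle+q\cdot u+p\cdot v,\qquad \hat\mu_t(Z)=Ee^{i\langle Y(t),Z\rangle}.
$$
We use $\hat f(k)=\int e^{ikx}f\,dx$. The norm of $L^2(\mathbb R^3)$ is $\|\cdot\|$, and the $L^s$ norm of a random variable is $\|\cdot\|_s$.

The hypotheses of [D1] are as follows, with $m_0=\min_nm_n$.

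- **A1.** The matrix $(\omega^2-m_0^2)I-K$ is positive definite, where
$$K_{ij}=(2\pi)^{-3}\sum_n\int\frac{k_ik_j|\hat\rho_n(k)|^2}{k^2+m_n^2-m_0^2}\,dk .$$
- **A2.** $\rho\in C_0^\infty(\mathbb R^3;\mathbb R^d)$.
- **A3.** $\hat\rho_n(k)\ne0$ for all $n$ and all $k\neq0$.
- **S0.** $EY_0=0$.
- **S1.** $E(|\phi^0(x)|^2+|\nabla\varphi^0(x)|^2+|q^0|^2+|p^0|^2)\le e_0<\infty$.
- **S2.** $E\,\phi^0(x)\otimes\phi^0(y)=c(x-y)$ for some matrix function $c$.
- **S3.** $\int_0^\infty r^2\kappa(r)^{1/2}dr<\infty$.

Here $\kappa$ is Ibragimov's mixing coefficient. Let $\mathcal F(A)$ be the $\sigma$-algebra generated by $\phi^0|_A$. Then $\kappa(r)$ is the supremum of $|P(E_1\mid E_2)-P(E_1)|$ over $E_1\in\mathcal F(A)$ and $E_2\in\mathcal F(B)$ with $P(E_2)>0$, and over all open **convex** sets $A,B$ at distance at least $r$. We set $\kappa(r)=1$ for $r\le0$.

The paper [D1] also assumes that $\rho$ is even, which we do not need. Our A1 is its A1 when the masses are all zero or all positive. In the mixed case the integral in its A1 diverges. Ours is then its condition A1′, which it uses as a weaker consequence of A1.

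### 1.2 The limit

Put
$$
\Omega_n=\sqrt{k^2+m_n^2},\qquad J_n=\begin{pmatrix}0&\Omega_n^{-1}\\-\Omega_n&0\end{pmatrix}.
$$
The free flow $W(t)$ acts on $(\varphi_n,\pi_n)$ by the Fourier multiplier $\cos\Omega_nt+J_n\sin\Omega_nt$. Its adjoint $W'(t)$ has the transposed multiplier, and preserves $\mathcal D_0$ by finite propagation speed.

Let $S=\hat c$, with $2\times2$ blocks $S_{nn'}$, and define
$$
\mathcal Q(\psi)=\frac1{2(2\pi)^3}\sum_{n,n':\,m_n=m_{n'}}\int\overline{\hat\psi_n}\cdot\big(S_{nn'}+J_nS_{nn'}J_n^T\big)\hat\psi_{n'}\,dk . \tag{2}
$$
This is the form $\mathcal Q^\nu_\infty$ of [D1], written in Fourier variables.

For $i,j=1,2,3$ put
$$
g_i=(\partial_i\rho,0),\qquad \gamma_i=(0,\partial_i\rho),\qquad \Gamma_{ij}(t)=\langle W(t)\gamma_j,g_i\rangle .
$$
With $*$ denoting convolution over $[0,t]$, let $\mathcal N$ be the matrix solution of
$$
\ddot{\mathcal N}+\omega^2\mathcal N=\Gamma*\mathcal N,\qquad \mathcal N(0)=0,\quad\dot{\mathcal N}(0)=I. \tag{3}
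$$
Write $T_h\chi=\int_0^\infty h(s)W'(-s)\chi\,ds$. For $Z=(\psi,u,v)\in\mathcal D$, put $h_i(s)=\langle W(s)\gamma_i,\psi\rangle$ and
$$
\alpha_i=-\sum_jT_{\mathcal N_{ij}}g_j,\qquad
\beta_i=-\sum_jT_{\mathcal N_{ij}}\gamma_j,\qquad
\psi^Z=\psi+\sum_i\big(u_i\alpha_i+v_i\beta_i-T_{h_i}\alpha_i\big). \tag{4}
$$
This is the function $\psi^Z$ of [D1]. Convergence of all these integrals is proved below.

The conclusion of the main theorem of [D1] (Theorem 2.11, parts (i)–(iv)) is:

> **(C)** As $t\to\infty$, the measures $\mu_t$ converge weakly on $\mathcal E^{-\varepsilon}$, for every $\varepsilon>0$, to a Gaussian measure $\mu_\infty$ on $\mathcal E$. This measure is invariant under $U(t)$, and $\hat\mu_\infty(Z)=\exp\{-\frac12\mathcal Q(\psi^Z)\}$ for all $Z\in\mathcal D$.

It is deduced there from a central limit theorem for the free field, quoted from [DKKS, DKRS]:

> **(F)** $Ee^{i\langle W(t)\phi^0,\psi\rangle}\to\exp\{-\frac12\mathcal Q(\psi)\}$ for all $\psi\in\mathcal D_0$.

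Hypothesis S2 makes only the covariance translation invariant, not the law. As for sums of independent variables with different laws, some control of the tails is then needed. For $j\in\mathbb Z^3$, let $Q_j=j+(0,1)^3$ and $\eta_j=\|\phi^0\|_{L^2(Q_j)}$. We use the following condition.

> **(U)** The variables $\eta_j^2$, $j\in\mathbb Z^3$, are uniformly integrable.

Condition (U) follows from S1 if the law of $\phi^0$ is translation invariant. It also holds if $\sup_xE|\phi^0(x)|^{2+\delta}<\infty$ for some $\delta>0$.

**Theorem.** *Assume A1–A3 and S0–S3.*

**(a)** *For all $R$ and $Z$, we have $\sup_{t\ge0}E|Y(t)|_R^2<\infty$ and $E\langle Y(t),Z\rangle^2\to\mathcal Q(\psi^Z)$.*

**(b)** *(C) holds if and only if (F) holds.*

**(c)** *(U) implies (F), and hence (C).*

**(d)** *For every system satisfying A1–A3, there is an initial measure satisfying S0–S3 for which $\mu_t$ has no weak limit.*

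By (d), Theorem 2.11 of [D1] is false if read literally, so every correct proof needs an added hypothesis. Part (b) identifies exactly the initial measures for which it is true. Part (c) proves its whole conclusion under (U), with the original mixing rate and no higher moments. The Rosenblatt-mixing version [D1, Remark 2.12] needs no added hypothesis and is proved in Section 7.

### 1.3 Previous proofs and what is new

The proof in [D1] rests on two substantial inputs.

The first is local energy decay for the coupled system. For zero masses it is proved by analytic continuation, following [KSK]. For nonzero masses it uses Fredholm theory, Puiseux expansions at the thresholds and high-energy resolvent bounds, following [IKV].

The second is (F), which is treated separately for the Klein–Gordon equation [DKKS] and the wave equation [DKRS]. Those papers combine stationary phase (and, for waves, Huygens' principle) with Bernstein blocks whose sizes are tuned to $t$.

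The later papers [D2], on variable coefficients, and [D3], on Dirac fields, organize the argument around a Volterra equation. They still prove pointwise decay rates for $\mathcal N$, and they still quote the free central limit theorem. I know of no simpler earlier proof.

We keep the Volterra reduction and the comparison with the free field from [D1, D2], and the use of slabs as blocks from [DKKS]. The two inputs are replaced as follows.

1. **The central limit theorem needs no dispersive rate.** It suffices that the $L^2$ mass of $W'(t)\psi$ in slabs of fixed width tends to zero uniformly. This follows from the Riemann–Lebesgue lemma for every mass. A fixed number of blocks of equal $L^2$ mass then gives the theorem.
2. **The coupling needs only integrability of $\mathcal N$ and its derivatives.** This follows from the $L^2$ theory of the Laplace transform, with no continuation across the imaginary axis and no threshold expansion.

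Lemma 2 below is a random-field counterpart of the theorem of Peligrad and Utev [PU] on weighted sums of mixing sequences, which also assumes uniformly integrable squares. The splitting at a largest gap in Lemma 1 is a classical device for moment bounds.

### 1.4 Tools

Besides basic Fourier analysis and the theorems of Rellich and Prokhorov, we use two textbook facts.

*Covariance inequalities* [IL, §17.2]. Let $A,B$ be open convex sets at distance at least $r$. If $\xi,\xi'$ are real and measurable with respect to $\mathcal F(A),\mathcal F(B)$ respectively, then
$$
|\operatorname{Cov}(\xi,\xi')|\le2\kappa(r)^{1/2}\|\xi\|_2\|\xi'\|_2,\qquad
|\operatorname{Cov}(\xi,\xi')|\le4\kappa(r)\|\xi\|_\infty\|\xi'\|_\infty. \tag{5}
$$
For complex variables, multiply the constants by 4.

*The Paley–Wiener theorem* [R, Theorem 19.2]. A holomorphic function on $\operatorname{Re}\lambda>0$ is the Laplace transform of an element of $L^2(0,\infty)$ if and only if its $L^2$ norms on vertical lines are uniformly bounded. We call such functions Hardy functions.

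## 2. A central limit theorem

**Lemma 1.** *Let $\xi_j$, $j\in\mathbb Z^3$, be real, centred and $\mathcal F(Q_j)$-measurable, with $\sum\|\xi_j\|_2^2<\infty$. Then $\sum\xi_j$ converges in mean square, and*
$$
\Big\|\sum\xi_j\Big\|_2^2\le C\sum\|\xi_j\|_2^2,\qquad
\Big\|\sum\xi_j\Big\|_4^2\le C\sum\|\xi_j\|_\infty^2 .
$$

*Proof.* By the Cauchy criterion and Fatou's lemma, it suffices to treat finite sums. Put $w(j)=\kappa(|j|_\infty/3-1)^{1/2}$. Since $\kappa$ is nonincreasing, S3 gives $\sum w(j)<\infty$. Hence, for any real numbers $a_j$,
$$
\sum_{i,j}w(i-j)a_ia_j\le C\sum_ja_j^2. \tag{6}
$$
By (5), $|E\xi_i\xi_j|\le2w(i-j)\|\xi_i\|_2\|\xi_j\|_2$. This proves the first bound.

For the second, put $a_j=\|\xi_j\|_\infty$. We claim that
$$
|E\xi_i\xi_j\xi_k\xi_l|\le8a_ia_ja_ka_l\big[w(i-j)w(k-l)+w(i-k)w(j-l)+w(i-l)w(j-k)\big].
$$
Let $\ell$ be the diameter of $\{i,j,k,l\}$ in the maximum norm. The claim is trivial if $\ell\le3$.

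If $\ell>3$, then in some coordinate the four points leave a gap of length at least $\ell/3$. So the four cubes split into two nonempty groups, lying in half-spaces at distance at least $\ell/3-1$. By (5), factorizing the expectation over the two groups makes an error of at most
$$
4\kappa(\ell/3-1)\,a_ia_ja_ka_l\le4w(i-j)w(k-l)\,a_ia_ja_ka_l .
$$
The factorized expression vanishes if one group has a single element. Otherwise it is a product of two covariances, which were bounded above. This proves the claim. Sum it over $i,j,k,l$ and use (6). ∎

For $f\in L^2(\mathbb R^3;\mathbb R^{2d})$, define $\Phi(f)=\sum_j\int_{Q_j}\phi^0\cdot f\,dx$. This equals $\langle\phi^0,f\rangle$ when $f$ has compact support. Lemma 1 and S0–S2 give
$$
\|\Phi(f)\|_2\le C\|f\|,\qquad E\Phi(f)^2=(2\pi)^{-3}\int\overline{\hat f}\cdot S\hat f\,dk. \tag{7}
$$
Here $S$ is a bounded nonnegative matrix function, because it is the multiplier of a bounded, nonnegative, translation-invariant form on $L^2$.

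For a real centred variable $\xi$, put
$$
G(\xi)=Ee^{i\xi}-e^{-E\xi^2/2}.
$$
Then
$$
|G(\xi)-G(\xi')|\le2\|\xi-\xi'\|_2,\qquad |G(\xi)|\le E|\xi|^3. \tag{8}
$$
The first bound holds because $e^{is}$ and $e^{-s^2/2}$ are 1-Lipschitz. The second is Taylor's formula, applied to $\xi$ and to a Gaussian variable of the same variance.

**Lemma 2.** *Assume (U). Let $f_t$ be bounded in $L^2$, and suppose that for every $r>0$,*
$$
\sup_{a\in\mathbb R}\int_{|x_1-a|<r}|f_t|^2dx\to0\qquad(t\to\infty). \tag{9}
$$
*Then $G(\Phi(f_t))\to0$.*

*Proof.* **Truncation.** Let $\Phi_M(f)$ be the sum over $j$ of the centred versions of $\mathbf 1_{\{\eta_j\le M\}}\int_{Q_j}\phi^0\cdot f\,dx$. It is linear in $f$. By Lemma 1,
$$
\|\Phi(f)-\Phi_M(f)\|_2\le C\epsilon_M\|f\|,\qquad \|\Phi_M(f)\|_4\le CM\|f\|, \tag{10}
$$
where $\epsilon_M^2=\sup_jE[\eta_j^2;\,\eta_j>M]$. By (U), $\epsilon_M\to0$ as $M\to\infty$.

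**Blocks.** Fix $M$, an integer $L$ and $r>0$. For each $t$, choose $L-1$ planes $x_1=a_l$ that cut the measure $|f_t|^2dx$ into $L$ equal parts. Replace $f_t$ by zero on the corridors $|x_1-a_l|<r+1$. By (9), this changes $f_t$ by $o(1)$ in $L^2$ as $t\to\infty$.

What remains is a sum $f^1+\dots+f^L$ of pieces, ordered from left to right, with $\|f^l\|^2\le C/L$. Put $\zeta_l=\Phi_M(f^l)$. Then $\|\zeta_l\|_4\le CML^{-1/2}$ by (10).

The variables $\zeta_1,\dots,\zeta_l$ depend only on the field in the half-space $x_1<a_l-r$. The remaining ones depend only on the field in $x_1>a_l+r$. Thus (5) gives
$$
\Big|Ee^{i\sum\zeta_l}-\prod Ee^{i\zeta_l}\Big|\le16L\kappa(r),\qquad
\Big|E\Big(\sum\zeta_l\Big)^2-\sum E\zeta_l^2\Big|\le CM^2L\kappa(r)^{1/2}.
$$
By (8),
$$
\Big|\prod Ee^{i\zeta_l}-\prod e^{-E\zeta_l^2/2}\Big|\le\sum E|\zeta_l|^3\le CM^3L^{-1/2}.
$$
Combining these three bounds with (8) and (10), we obtain
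$$
\limsup_{t\to\infty}|G(\Phi(f_t))|\le C\epsilon_M+CM^3L^{-1/2}+C(1+M^2)L\kappa(r)^{1/2}.
$$
Let $r\to\infty$, then $L\to\infty$, then $M\to\infty$. ∎

## 3. The free field: proof of (c)

Let $J$ be the Fourier multiplier with diagonal blocks $J_n$. Let $X\subset L^2$ be the completion of $\mathcal D_0$ in the norm
$$
\|\psi\|_X^2=\|\psi\|^2+\|J^T\psi\|^2 .
$$
This norm is finite on $\mathcal D_0$, because $|k|^{-2}$ is locally integrable in $\mathbb R^3$. Since $J_n^2=-I$, the operator $W'(t)$ rotates the pair $(\hat\psi_n,J_n^T\hat\psi_n)$ through the angle $\Omega_nt$. So $W'(t)$ is a strongly continuous group of isometries of $X$.

Put $\Phi_t(\psi)=\Phi(W'(t)\psi)$. For $\psi\in\mathcal D_0$ this is $\langle W(t)\phi^0,\psi\rangle$. By (7),
$$
\|\Phi_t(\psi)\|_2\le C\|\psi\|_X\qquad(t\in\mathbb R,\ \psi\in X). \tag{11}
$$

We use the Riemann–Lebesgue lemma in the following form. If $a\in L^1(\mathbb R^3)$, and the real function $\vartheta$ is analytic and nonconstant on the complement of a finite set, then
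$$
\int e^{it\vartheta(k)}a(k)\,dk\to0\qquad(t\to\infty). \tag{12}
$$
Indeed, $\nabla\vartheta\ne0$ on an open set of full measure. Approximate $a$ in $L^1$ by smooth functions compactly supported in that set, and integrate by parts once.

**Lemma 3.** *For $\psi\in X$ and $R>0$:*

1. *$E\Phi_t(\psi)^2\to\mathcal Q(\psi)$ as $t\to\infty$.*
2. *The functions $W'(t)\psi$ satisfy (9).*
3. *$\sup_tE|W(t)\phi^0|_R^2<\infty$.*
4. *$|W(t)\gamma_i|_R\le C_R(1+|t|)^{-2}$.*

*Proof.* **1.** Insert $\hat f_n=\cos(\Omega_nt)\hat\psi_n+\sin(\Omega_nt)J_n^T\hat\psi_n$ into (7). This gives integrals with $L^1$ amplitudes and phases $\pm\Omega_n\pm\Omega_{n'}$. The only constant phases are $\pm(\Omega_n-\Omega_{n'})$ with $m_n=m_{n'}$, and these terms add up to (2). All other terms tend to zero by (12).

**2.** Each component of $W'(t)\psi$ is a sum of two functions $f_t$ with $\hat f_t=e^{\pm it\Omega_n}b$ and $b\in L^2$. For such a function and $y\in\mathbb R$, put
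$$
I_t(y)=\int e^{iyx_1}|f_t|^2dx=(2\pi)^{-3}\int e^{\pm it(\Omega_n(k+y\mathbf e_1)-\Omega_n(k))}\,b(k+y\mathbf e_1)\overline{b(k)}\,dk .
$$
For $y\neq0$ the phase is nonconstant, since $\Omega_n(k+y\mathbf e_1)-\Omega_n(k)\to\pm y$ as $k_1\to\pm\infty$. So $I_t(y)\to0$ by (12). Also $|I_t(y)|\le\|b\|^2$. Dominated convergence now gives
$$
\sup_a\int e^{-(x_1-a)^2/2}|f_t|^2dx\le\int e^{-y^2/2}|I_t(y)|\,dy\to0,
$$
which implies (9).

**3.** By (7), the field $W(t)\phi^0$ has spectral density $S_t=\hat W(t)S\hat W(t)^T$. Its mean energy density is therefore
$$
(2\pi)^{-3}\sum_n\int\big[(1+k^2)S^{00}_{t,nn}+S^{11}_{t,nn}\big]dk,
$$
as one sees by applying (7) to a mollifier and its derivatives and passing to the limit. Here the superscripts $0,1$ refer to $\varphi,\pi$.

The function $s_n=\Omega_n^2S^{00}_{t,nn}+S^{11}_{t,nn}$ does not depend on $t$. It is integrable by S1, and locally bounded because $S$ is bounded. The $n$th integrand above is at most $(1+|k|^{-2})s_n$, which is therefore integrable.

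**4.** For $|x|\le R$, the components of $W(t)\gamma_i$ and their first derivatives in $x$ are linear combinations of integrals
$$
\int e^{\pm it\Omega_n}\Omega_n^{-j}\,b(k)\,dk,\qquad j\in\{0,1\}.
$$
Here $b$ ranges over a bounded set of Schwartz functions, and $b(0)=0$ because $b$ contains the factor $k_i\hat\rho_n(k)$.

The function $B(r)=\int_{S^2}b(r\theta)\,d\theta$ is an even Schwartz function on $\mathbb R$ with $B(0)=0$. Hence $B_1=B/r+B'$ is an odd Schwartz function. The substitution $\nu=\sqrt{r^2+m_n^2}$ turns the integral into
$$
\int_{m_n}^\infty e^{\pm it\nu}\nu^{1-j}A(\nu)\,d\nu,
$$
where
$$
A=rB(r),\qquad \frac{dA}{d\nu}=\nu B_1(r),\qquad \frac{d^2A}{d\nu^2}=B_1(r)+\frac{\nu^2}{r}B_1'(r).
$$
Both $A$ and $dA/d\nu$ vanish at $\nu=m_n$. Since $d\nu=r\,dr/\nu$, the second derivative of $\nu^{1-j}A$ is integrable, uniformly in $b$. Integrate by parts twice. ∎

Now define
$$
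X_G=\{\psi\in X:\ G(\Phi_t(\psi))\to0\ \text{ as } t\to\infty\}.
$$
This set is invariant under $W'(s)$, and it is closed by (8) and (11). By Lemma 3(1), statement (F) means that $\mathcal D_0\subset X_G$. Hence
$$
\text{(F)}\iff X_G=X. \tag{13}
$$
Under (U), Lemma 2 and Lemma 3(2) give $X_G=X$. So (U) implies (F).

## 4. The particle

By Duhamel's formula, system (1) is equivalent to
$$
\phi(t)=W(t)\phi^0-\sum_i\int_0^tq_i(t-s)W(s)\gamma_i\,ds \tag{14}
$$
together with
$$
\ddot q+\omega^2q=\Gamma*q+F,\qquad F_i(t)=-\langle W(t)\phi^0,g_i\rangle .
$$
After two integrations, this equation and (3) become linear Volterra equations with continuous kernels, so they are uniquely solvable. Since $\Gamma$ is bounded, Gronwall's inequality shows that $\mathcal N$ and $\dot{\mathcal N}$ grow at most exponentially. Direct substitution gives
$$
q=\dot{\mathcal N}q^0+\mathcal Np^0+\mathcal N*F,\qquad
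p=\ddot{\mathcal N}q^0+\dot{\mathcal N}p^0+\dot{\mathcal N}*F. \tag{15}
$$
These formulas, with time reversal, construct the group $U(t)$ of continuous operators on $\mathcal E$. By finite propagation speed, they also show that
$$
\langle U(t)Y,Z\rangle=\langle Y,U'(t)Z\rangle\quad\text{with }U'(t)Z\in\mathcal D\text{ for every }Z\in\mathcal D. \tag{16}
$$

**Lemma 4.** *The functions $\mathcal N,\dot{\mathcal N},\ddot{\mathcal N}$ are integrable on $(0,\infty)$ and tend to zero at infinity.*

*Proof.* By Lemma 3(4), $|\Gamma(t)|\le C(1+t)^{-2}$. So its Laplace transform $\tilde\Gamma$ is bounded and continuous on $\operatorname{Re}\lambda\ge0$. Moreover, $\tilde\Gamma'$ is a Hardy function, since $t\Gamma\in L^2$. Put
$$
D(\lambda)=(\lambda^2+\omega^2)I-\tilde\Gamma(\lambda).
$$
By (3), for large $\operatorname{Re}\lambda$ the Laplace transforms of $\mathcal N$ and $\dot{\mathcal N}$ are $D^{-1}$ and $\lambda D^{-1}$.

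**Step 1: $D(\lambda)$ is invertible for $\operatorname{Re}\lambda\ge0$.** Fix a unit vector $z\in\mathbb C^3$. In polar coordinates,
$$
\bar z\cdot\Gamma(t)z=(2\pi)^{-3}\sum_n\int|k\cdot z|^2|\hat\rho_n|^2\,\frac{\sin\Omega_nt}{\Omega_n}\,dk=\int_0^\infty\sigma(\nu)\sin\nu t\,d\nu,
$$
where, with $r_n=\sqrt{\nu^2-m_n^2}$,
$$
\sigma(\nu)=(2\pi)^{-3}\sum_{n:\,m_n<\nu}r_n^3\int_{S^2}|\theta\cdot z|^2|\hat\rho_n(r_n\theta)|^2d\theta .
$$
The function $\sigma$ is continuous and rapidly decreasing. It vanishes on $[0,m_0]$, and it is positive on $(m_0,\infty)$ by A3. Also
$$
\int_{m_0}^\infty\frac{\nu\sigma(\nu)}{\nu^2-m_0^2}\,d\nu=\bar z\cdot Kz<\infty .
$$
For $\operatorname{Re}\lambda>0$ we have
$$
\bar z\cdot D(\lambda)z=\lambda^2+\omega^2-\int_{m_0}^\infty\frac{\nu\sigma(\nu)}{\nu^2+\lambda^2}\,d\nu. \tag{17}
$$
By dominated convergence, (17) also holds for $\lambda=iy$ with $|y|\le m_0$. There are three cases.

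- If $\lambda^2\notin\mathbb R$, the imaginary part of (17) is
$$\operatorname{Im}(\lambda^2)\Big(1+\int\frac{\nu\sigma(\nu)}{|\nu^2+\lambda^2|^{2}}\,d\nu\Big)\ne0.$$
- If $\lambda^2\ge-m_0^2$, then (17) is at least $\omega^2-m_0^2-\bar z\cdot Kz$, which is positive by A1.
- If $\lambda=iy$ with $|y|>m_0$, Fourier sine inversion gives
$$
\operatorname{Im}\,\bar z\cdot D(iy)z=\int_0^\infty\sin(yt)\,\bar z\cdot\Gamma(t)z\,dt=\frac\pi2\operatorname{sgn}(y)\,\sigma(|y|)\ne0 .
$$

In each case $D(\lambda)z\ne0$, as required.

**Step 2: integrability.** Since $\tilde\Gamma$ is bounded and continuous, Step 1 gives $|D(\lambda)^{-1}|\le C(1+|\lambda|)^{-2}$ on $\operatorname{Re}\lambda\ge0$. Using $(D^{-1})'=-D^{-1}(2\lambda-\tilde\Gamma')D^{-1}$, we get, for $j=0,1$ and $\operatorname{Re}\lambda>0$,
$$
|\lambda^jD^{-1}|+|(\lambda^jD^{-1})'|\le C(1+|\lambda|)^{-1}+C|\tilde\Gamma'(\lambda)| .
$$
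Thus $\lambda^jD^{-1}$ and its derivative are Hardy functions. By the Paley–Wiener theorem and uniqueness of the Laplace transform, $(1+t)\mathcal N$ and $(1+t)\dot{\mathcal N}$ lie in $L^2$. By Cauchy–Schwarz, $\mathcal N,\dot{\mathcal N}\in L^1$.

Equation (3) and its derivative $\mathcal N^{(3)}+\omega^2\dot{\mathcal N}=\Gamma*\dot{\mathcal N}$ now give $\ddot{\mathcal N},\mathcal N^{(3)}\in L^1$. An integrable function with an integrable derivative tends to zero. ∎

## 5. Proof of (a) and (b)

By Lemma 3(4) and Lemma 4, the functions $h_i$ and $\mathcal N_{ij}$ are integrable. So the integrals in (4) converge absolutely in $X$.

**Comparison with the free field.** For a process $\xi(t)$, $t\ge0$, with continuous paths, and for $\chi\in X$, write $\xi\sim\chi$ if $\|\xi(t)-\Phi_t(\chi)\|_2$ is bounded and tends to zero. Then
$$
\xi\sim\chi,\quad h\in L^1(0,\infty)\quad\Longrightarrow\quad h*\xi\sim T_h\chi. \tag{18}
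$$
Indeed, $\Phi_t(T_h\chi)=\int_0^\infty h(s)\Phi_{t-s}(\chi)\,ds$. By (11), the norm of the difference is at most
$$
\int_0^t|h(s)|\,\|\xi(t-s)-\Phi_{t-s}(\chi)\|_2\,ds+C\|\chi\|_X\int_t^\infty|h(s)|\,ds,
$$
which is bounded and tends to zero by dominated convergence.

We have $F_j\sim-g_j$. So (15), (18) and Lemma 4 give
$$
q_i\sim\alpha_i,\qquad p_i\sim-\sum_jT_{\dot{\mathcal N}_{ij}}g_j=\beta_i .
$$
The last equality is an integration by parts, using $\frac d{ds}W'(s)g_j=W'(s)\gamma_j$ and $\mathcal N(0)=\mathcal N(\infty)=0$.

By (14), $\langle\phi(t),\psi\rangle=\Phi_t(\psi)-\sum_i(h_i*q_i)(t)$. A second application of (18) yields
$$
\|\langle Y(t),Z\rangle-\Phi_t(\psi^Z)\|_2\to0. \tag{19}
$$

**Proof of (a).** The second moments converge by (19) and Lemma 3(1). We have just seen that $\|q(t)\|_2$ and $\|p(t)\|_2$ are bounded. By (14),
$$
\big\||\phi(t)|_R\big\|_2\le\big\||W(t)\phi^0|_R\big\|_2+\sup_{s\ge0}\|q(s)\|_2\sum_i\int_0^\infty|W(s)\gamma_i|_R\,ds .
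$$
The right side is bounded by parts 3 and 4 of Lemma 3.

**(F) implies (C).** By (13), (19) and Lemma 3(1),
$$
\hat\mu_t(Z)\to\exp\{-\tfrac12\mathcal Q(\psi^Z)\}\qquad(Z\in\mathcal D). \tag{20}
$$
For any constants $c_R$, the set $\{Y\in\mathcal E:|Y|_R\le c_R\text{ for all }R\in\mathbb N\}$ is compact in $\mathcal E^{-\varepsilon}$. This follows from Rellich's theorem and weak lower semicontinuity of the seminorms. By (a) and Chebyshev's inequality, such sets have $\mu_t$-measure arbitrarily close to 1, uniformly in $t\ge0$.

By Prokhorov's theorem, $\{\mu_t\}$ is relatively compact on $\mathcal E^{-\varepsilon}$. Every limit point is carried by $\mathcal E$, because these compact sets lie in $\mathcal E$. The functionals $\langle\cdot,Z\rangle$ are continuous and generate the Borel $\sigma$-algebras of both $\mathcal E$ and $\mathcal E^{-\varepsilon}$. So (20) determines the limit point as $t\to\infty$ uniquely. Hence $\mu_t\to\mu_\infty$, where $\mu_\infty$ is Gaussian with the stated characteristic functional.

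Finally, (16) gives
$$
\hat\mu_\infty(U'(s)Z)=\lim_{t\to\infty}\hat\mu_{t+s}(Z)=\hat\mu_\infty(Z).
$$
So $\mu_\infty$ is invariant under $U(s)$.

This completes the proof that (U) implies (C). The converse below and Section 6 serve only to show that the result is sharp.

**(C) implies (F).** By (C), (19) and Lemma 3(1), every $\psi^Z$ lies in $X_G$. Given $\psi\in\mathcal D_0$, take $Z_\tau=(W'(\tau)\psi,0,0)$. In (4), this replaces $h_i(s)$ by $h_i(s+\tau)$. Hence
$$
\|W'(-\tau)\psi^{Z_\tau}-\psi\|_X\le\sum_i\|\alpha_i\|_X\int_\tau^\infty|h_i(s)|\,ds\to0\qquad(\tau\to\infty). \tag{21}
$$
Since $X_G$ is closed and $W'$-invariant, $\psi\in X_G$. This is (F). ∎

## 6. Proof of (d)

Fix a nonzero real $\theta\in C_0^\infty(\mathbb R^3)$ supported in the unit ball. For a measurable function $\Lambda:\mathbb R^3\to(0,1]$, let $\{x_l\}$ be a Poisson process of intensity $\Lambda(x)dx$, and let $s_l$ be independent fair signs. Put
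$$
\pi_1^0(x)=\sum_ls_l\,\Lambda(x_l)^{-1/2}\,\theta(x-x_l),
$$
and let all other components of $Y_0$ vanish. This field is smooth and centred, and
$$
E\,\pi^0_1(x)\pi^0_1(y)=\int\theta(x-z)\theta(y-z)\,dz
$$
for every $\Lambda$. Its restrictions to sets at distance greater than 2 are independent. So S0–S3 hold.

The form $\mathcal Q$ does not depend on $\Lambda$, and by (2) it is not identically zero. It is continuous on $X$, and it is $W'$-invariant by Lemma 3(1). The deterministic estimate (21) therefore provides $Z\in\mathcal D$ with $\mathcal Q(\psi^Z)>0$. Fix this $Z$.

*Case 1: $\Lambda=1$ outside a ball.* All but finitely many $\eta_j$ have the same law, so (U) holds. Therefore
$$
\hat\mu_t(Z)\to\exp\{-\tfrac12\mathcal Q(\psi^Z)\}<1.
$$

*Case 2: $\Lambda=e^{-|x|}$ outside a ball.* The Poisson process has finitely many points, so $\phi^0\in\mathcal D_0$ almost surely. For each such realization and each $\chi\in\mathcal D_0$, the function $\langle W(t)\phi^0,\chi\rangle$ is bounded and tends to zero, by (12). Convolution with an integrable function preserves this property. By (14) and (15), $\langle Y(t),Z\rangle\to0$ almost surely. Therefore
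$$
\hat\mu_t(Z)\to1.
$$

Case 2 already contradicts (C). To rule out any limit, we alternate the two cases. By (16), for fixed $t$ the number $\hat\mu_t(Z)$ depends only on the values of $\Lambda$ in a bounded set.

Suppose that $\Lambda$ has been fixed on $|x|<R_l$, starting with $R_1=0$. Extend it by 1 if $l$ is odd, and by $e^{-|x|}$ if $l$ is even. Choose $t_l>l$ so that $\hat\mu_{t_l}(Z)$ is within $1/l$ of the corresponding limit. Then choose $R_{l+1}>R_l+1$ so that this value depends only on $\Lambda$ in $|x|<R_{l+1}$, and fix $\Lambda$ there.

For the resulting $\Lambda$, the sequence $\hat\mu_{t_l}(Z)$ has two distinct limit points. So $\mu_t$ has no weak limit. ∎

By (b), the same examples show that (F) does not follow from S0–S3 alone.

## 7. Rosenblatt mixing

Let $\kappa_0$ be Rosenblatt's coefficient, defined like $\kappa$ but with $|P(E_1\cap E_2)-P(E_1)P(E_2)|$. Remark 2.12 of [D1] replaces S3 by a bound on the moments of order $2+\delta$, in particular $\sup_xE|\phi^0(x)|^{2+\delta}<\infty$, together with
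$$
\int_0^\infty r^2\kappa_0(r)^a\,dr<\infty,\qquad a=\min\Big(\frac{\delta}{2+\delta},\frac12\Big).
$$
Condition (U) is then automatic. Mixing was used only in Section 2, so it suffices to adapt that section.

The second inequality in (5) holds with $\kappa_0$ in place of $\kappa$. The first is replaced by Davydov's inequality [Da]:
$$
|\operatorname{Cov}(\xi,\xi')|\le C\kappa_0(r)^{1-2/s}\|\xi\|_s\|\xi'\|_s\qquad(s>2).
$$
Three changes are needed.

- In Lemma 1, take $w(j)=\kappa_0(|j|_\infty/3-1)^a$ and replace $\|\xi_j\|_2$ by $\|\xi_j\|_{2+\delta}$. The proof is unchanged, since $\kappa_0\le\kappa_0^{2a}$. It gives (7) and the second bound in (10).
- The covariance of the $i$th and $j$th terms of $\Phi(f)-\Phi_M(f)$ is at most $C\min(\epsilon_M^2,w(i-j))\|f\|_{L^2(Q_i)}\|f\|_{L^2(Q_j)}$ in absolute value. So the first bound in (10) holds with $\epsilon_M^2$ replaced by $\sum_j\min(\epsilon_M^2,w(j))$, which also tends to zero.
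- For the covariances of the blocks $\zeta_l$, use Davydov's inequality with $s=4$.

Thus (C) holds in this setting with no added hypothesis.
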